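\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{{\mathcal{F}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\BB}{{\mathcal{B}}}
\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\NN}{{\mathbf{N}}}
\newcommand{\CC}{{\mathbf{C}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Topological entropy for skew products]
{Topological entropy for skew products of the canonical endomorphism
of Cuntz-Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


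\maketitle

Fix a finite alphabet $\Sigma$ and a $\{0,1\}$-matrix $A$ indexed by
$\Sigma$, with no zero row or column. We write $S_i$, $i\in\Sigma$, for
the generators of the universal Cuntz-Krieger algebra $\OO_A$
(\cite{CK}, \cite{HR}), so that $P_i=S_iS_i^*$ and $Q_i=S_i^*S_i$ are
projections with
$$\sum_{i}P_i=1,\qquad Q_i=\sum_{j}A(i,j)P_j .$$
The canonical ucp (unital completely positive) map
$\phi_A(X)=\sum_iS_iXS_i^*$ preserves the AF core $\F_A$. On the diagonal
$\D_A=C(X_A)$ it is composition with the one-sided Markov shift $\sigma$.
For the Cuntz algebra we write $\OO_N$, $\F_N$ and $\phi_N$.

Let $ht$ be the topological entropy of Voiculescu and Brown (\cite{Vo},
\cite{Br}). After Choda's computation for $\phi_N$ (\cite{Cho}), Boca and
Goldstein proved in \cite{BG} that $ht(\phi_A)=\log r(A)$ when $A$ is
irreducible and not a permutation matrix, $r$ being the spectral radius.
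Thus $\phi_A$ has the same entropy on $\OO_A$, on $\F_A$ and on $\D_A$.
In this note we extend their formula to skew products over $\phi_A$. We
find that in this generality the core does not carry all of the entropy.

The theorem of \cite{BG} has been extended to certain Pimsner algebras by
Pinzari, Watatani and Yonetani (\cite{PWY}), to pressure by Kerr and
Pinzari (\cite{KP}), and to higher-rank graphs by Skalski and Zacharias
(\cite{SZ1}). For infinite graphs see \cite{JP}. The work closest to ours
is \cite{SZ2}. An endomorphism $\rho$ of $\OO_N$ is {\em permutative of
rank $k$} if $\rho(S_i)=uS_i$ for a permutation matrix $u$ in
$\F_N^k=\mathrm{span}\{S_\mu S_\nu^*\,;\,|\mu|=|\nu|=k\}$. Such a $\rho$
is polynomial and commutes with the gauge action. Skalski and Zacharias
proved that $ht(\rho)\le(k-1)\log N$ (\cite[Theorem 2.2]{SZ2}) and asked
two questions.
\begin{itemize}
\item[(Q1)] Can the entropy of a polynomial endomorphism of $\OO_N$ exceed
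the supremum of the entropies of its commutative subsystems?
\item[(Q2)] Does $ht(\rho)=ht(\rho|_{\F_N})$ hold for all polynomial, or
even all, endomorphisms which commute with the gauge action?
\end{itemize}
The behaviour in (Q1) is known to occur for bitstream shifts (\cite{Sk1}).
For Cuntz algebras we know of no earlier answer to either question; see
also \cite{Sk2}.

Let $\tau$ be a permutation of $\Sigma$ with $A(\tau i,\tau j)=A(i,j)$,
and denote also by $\tau$ the automorphism $S_i\mapsto S_{\tau i}$. Let
$d\ge0$. For $1\le k\le d$ let $\beta_k$ be a ucp map of a unital exact
$C^*$-algebra $\BB_k$, and let $c_k:\Sigma\to\NN=\{0,1,\dots\}$. Put
$\BB=\BB_1\otimes\dots\otimes\BB_d$ (all tensor products are minimal),
$c=(c_1,\dots,c_d)$, and
$\beta^p=\beta_1^{p_1}\otimes\dots\otimes\beta_d^{p_d}$ for $p\in\NN^d$.
The {\em skew product} is the ucp map of $\OO_A\otimes\BB$ given by
$$\Phi(X\otimes b)=\sum_{i\in\Sigma}S_i\tau(X)S_i^*\otimes\beta^{c(i)}(b).$$
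For a real function $f$ on $\Sigma$ we set
$$\PP(f)=\log r\Big(\big(A(i,\tau j)e^{f(j)}\big)_{i,j\in\Sigma}\Big).$$
Finally, for a ucp map $\beta$, let $ht_c(\beta)$ be the supremum of
$\htop(T)$ over the separable unital subalgebras $C(Y)$ on which $\beta$
is composition with a continuous map $T:Y\to Y$. Our main result is

\medskip

{\bf Theorem A.}
{\em Let $A$ be any matrix as above, and assume that
$h_k:=ht(\beta_k)=ht_c(\beta_k)<\infty$ for all $k$.

$(i)$ One has
$$ht(\Phi)=\max_{l\in\NN^d}\PP\Big(\sum_kh_k\,c_k\circ\tau^{l_k}\Big),
\qquad
ht\big(\Phi|_{\F_A\otimes\BB}\big)=\PP\Big(\sum_kh_kc_k\Big).$$

$(ii)$ For every ucp map $\alpha$ of a unital exact $C^*$-algebra,
$ht(\Phi\otimes\alpha)=ht(\Phi)+ht(\alpha)$.

$(iii)$ The hypothesis holds for canonical maps $\beta_k=\phi_{A_k}$. In
that case $\Phi$ preserves the Cuntz-Krieger algebra
$\OO_{\tilde A}\subset\OO_A\otimes\BB$ of
$\tilde A=A\otimes A_1\otimes\dots\otimes A_d$, and the two numbers in
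$(i)$ are its entropies on $\OO_{\tilde A}$ and on $\F_{\tilde A}$.}

\medskip

The theorem of \cite{BG} is the case $d=0$, $\tau=id$. Even there, $(ii)$
strengthens it to $ht(\phi_A\otimes\alpha)=\log r(A)+ht(\alpha)$ for all
$\alpha$. The second formula in $(i)$ is a noncommutative form of the
pressure formula for classical skew products (compare \cite{MN}). The
first one can give a larger value. For instance, let $\tau$ exchange the
generators of $\OO_2$, and consider
$$X\otimes X'\otimes X''\longmapsto
S_1\tau(X)S_1^*\otimes\phi_2(X')\otimes X''
+S_2\tau(X)S_2^*\otimes X'\otimes\phi_2(X'').$$
This map restricts to a permutative endomorphism $\rho$ of $\OO_8$ of rank
two, and
$$ht(\rho)=\log5,\qquad ht(\rho|_{\F_8})=\log4 .$$

Commutative subsystems never detect such an excess, whether or not they
lie in the core. This holds for every action of a compact group.

\medskip

{\bf Theorem B.}
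{\em Let a compact group $G$ act continuously on a unital exact
$C^*$-algebra $\AAA$, and let $\Psi$ be a ucp map of $\AAA$ which commutes
with the action. Then
$$ht_c(\Psi)\le ht\big(\Psi|_{\AAA^G}\big).$$}

The excess occurs in every Cuntz algebra, and it can make up nearly all of
the entropy.

\medskip

{\bf Theorem C.}
{\em $(i)$ For all $N\ge2$ and $C\geq 1$ there is a permutative
endomorphism $\rho$ of $\OO_N$ with
$$ht(\rho)>C\,ht(\rho|_{\F_N})\ge C\,ht_c(\rho).$$

$(ii)$ As $N$ varies and $\rho$ runs over the permutative endomorphisms of
$\OO_N$ of rank two, the pairs
$\big(ht(\rho|_{\F_N}),ht(\rho)\big)/\log N$ form a dense subset of the
triangle $\{(s,t)\,;\,0\le s\le t\le1\}$.}

\medskip

So for every $N$ the answer to (Q1) is yes and the answer to (Q2) is no.

Two points are left open. The hypothesis $ht(\beta_k)=ht_c(\beta_k)$ is
used only for the lower bounds in Theorem A, and we have not removed it,
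even for $d=1$. We also do not know whether a permutative endomorphism can
have zero entropy on $\F_N$ and positive entropy on $\OO_N$.

\bigskip

\section{Proof of the main result}

We begin by fixing conventions. Let $\AAA\subset B(\HH)$ be unital and
exact. On a finite-dimensional $C^*$-algebra $\M$ let $\Tr$ be the trace
which is $1$ on minimal projections, and put $\rank\M=\Tr1$. For a finite
set $\Omega\subset\AAA$, the number $rcp(\Omega;\delta)$ is the least rank
of an $\M$ admitting ucp maps $\phi:\AAA\to\M$ and $\psi:\M\to B(\HH)$
with $\|\psi\phi(a)-a\|<\delta$ for $a\in\Omega$. For a ucp map $\Psi$ of
$\AAA$ and a finite set $\omega$ we write
$\omega^{(n)}=\bigcup_{0\le j<n}\Psi^j(\omega)$. Then
$$ht(\Psi)=\sup_{\omega,\delta}\ \limsup_n n^{-1}\log
rcp(\omega^{(n)};\delta).$$
By Arveson's extension theorem, $rcp(\Omega;\delta)$ depends neither on
the faithful representation nor on the unital subalgebra containing
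$\Omega$ in which it is computed (\cite{Br}). In particular $ht$ is
monotone. Since $\Psi$ is contractive, it suffices to take $\omega$ inside
a fixed set which, together with its adjoint, spans a dense subspace.

We shall twice use the following remark.
\begin{itemize}
\item[$(*)$] If $\Omega$ consists of contractions, and cp contractions
$\phi,\psi$ through $\M$ have error less than $\delta<1$ on
$\Omega\cup\{1\}$, then $rcp(\Omega;3\delta)\le\rank\M$.
\end{itemize}
Indeed, the positive elements $1-\psi(1)$ and $\psi(1-\phi(1))$ add up to
$1-\psi\phi(1)$, so each has norm less than $\delta$. One may therefore
use $\phi+s(\cdot)(1-\phi(1))$ and $\psi+s'(\cdot)(1-\psi(1))$, where
$s,s'$ are states.

Our lower bounds come from a trace inequality. We call a finite family
$(a_i)$ of self-adjoint elements a {\em test family} if $a_i\le\log g_i$
for some positive invertible $g_i$ with $\sum_ig_i\le1$. Then $a_i\le0$.
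In a commutative algebra the condition says that $\sum_ie^{a_i}\le1$.
A ucp map $\Lambda$ satisfies the operator Jensen inequality
$\Lambda(\log g)\le\log\Lambda(g)$ (\cite{Ch}), so it sends test families
to test families. We write $\max a$ for the top of the spectrum of
$a=a^*$. The iteration of the Golden-Thompson inequality in the next proof
is borrowed from Ahlswede and Winter (\cite{AW}).

\begin{lem}\label{trace}
Let $(a_{j,i})_{i\in I}$, $0\le j<n$, be test families in $\AAA$, and put
$a_w=\sum_ja_{j,w_j}$ for $w\in I^n$. Every ucp map $\phi:\AAA\to\M$
satisfies
\begin{equation}\label{GT}
\sum_w\Tr e^{\phi(a_w)}\le\rank\M .
\end{equation}
Consequently, for all $\eta>0$,
\begin{equation}\label{low}
rcp\big(\{a_{j,i}\}_{j,i};\eta\big)\ge e^{-n\eta}\sum_we^{\max a_w}.
\end{equation}
\end{lem}

{\sl Proof.}
Let $a_{j,i}\le\log g_{j,i}$ as in the definition, and let $H=H^*\in\M$.
Monotonicity of $\Tr\exp$ and the Golden-Thompson inequality
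$\Tr e^{H+H'}\le\Tr(e^He^{H'})$ give
$$\sum_i\Tr e^{H+\phi(a_{j,i})}\le\sum_i\Tr e^{H+\log\phi(g_{j,i})}
\le\sum_i\Tr\big(e^H\phi(g_{j,i})\big)\le\Tr e^H .$$
Applying this $n$ times we get \eqref{GT}. If $\psi\phi$ has error less
than $\eta$ on each $a_{j,i}$, then
$\max\phi(a_w)\ge\max\psi\phi(a_w)\ge\max a_w-n\eta$, and \eqref{low}
follows. \qed

\begin{lem}\label{class}
Let $T$ be a continuous self-map of a compact metric space $Y$, and let
$h<\htop(T)$.

$(i)$ For each $\eta>0$ there is a test family $(a_i)_{i\in I}$ in $C(Y)$
such that, for all large $n$, at least $e^{nh}$ words $w\in I^n$ satisfy
$\max a_w\ge-\eta n$. Here $a_w=\sum_{j<n}a_{w_j}\circ T^j$.

$(ii)$ For each $\delta\in(0,1)$ there are $\eta>0$ and a finite set
$\omega\subset C(Y)$ such that, for all large $n$ and every finite set
$\Omega$ of contractions in a unital exact $C^*$-algebra $\C$,
$$rcp\big(\{F\circ T^j\otimes1\,;\,F\in\omega,\ j<n\}\cup(1\otimes\Omega);
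\eta\big)\ge e^{nh}\,rcp(\Omega;\delta).$$
\end{lem}

{\sl Proof.}
$(i)$ The classical variational principle (\cite{Wa}) gives an ergodic
measure $\nu$ and a finite Borel partition $(C_i)_{i\in I}$ whose
dynamical entropy exceeds $h$. Choose $\lambda>0$ with
$1+\#I\,e^{-\lambda}\le e^{\eta/2}$, and compact sets $K_i\subset C_i$
with $\lambda\,\nu(Y\setminus\bigcup_iK_i)<\eta/2$. Take continuous
functions $0\le f_i\le1$ with disjoint supports and $f_i=1$ on $K_i$. Then
$a_i=\lambda(f_i-1)-\eta/2$ is a test family, and
$F=\sum_i\chi_{C_i}a_i$ has $\int F\,d\nu>-\eta$.

By the theorems of Birkhoff and of Shannon-McMillan-Breiman, for large $n$
the following holds for all $y$ in a set of measure at least $1/2$: one
has $\sum_{j<n}F(T^jy)\ge-\eta n$, and the atom
$\bigcap_{j<n}T^{-j}C_{w_j}$ containing $y$ has measure at most
$e^{-nh}/2$. At least $e^{nh}$ words $w$ arise in this way, and each has
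$a_w(y)\ge-\eta n$.

$(ii)$ Choose $\eps>0$ with $h+\eps<\htop(T)$, and then $\eta>0$ with
$3\big(\eta+2\sqrt{2\eta/\eps}\,\big)<\delta$. Let $\omega=\{a_i\}$ be
given by $(i)$ for $h+\eps$ and $\eta$. For large $n$ we get a set $W$ of
at least $e^{n(h+\eps)}$ words, and points $y_w$ with
$a_w(y_w)\ge-\eta n$ for $w\in W$.

Let $\C\subset B(\HH)$ and represent $C(Y)\otimes\C$ on
$\bigoplus_{y\in Y}\HH$. Take $(\phi,\psi,\M)$ realizing the left-hand
side of the desired inequality, and let $\psi_w$ be the compression of
$\psi$ to the summand at $y_w$. The positive element
$H_w=-\phi(a_w\otimes1)$ satisfies $\psi_w(H_w)\le2\eta n$. So its
spectral projection $q_w$ for $[0,\eps n]$ satisfies
$\psi_w(1-q_w)\le2\eta/\eps$. By the Cauchy-Schwarz inequality,
$$\|\psi_w(Z)-\psi_w(q_wZq_w)\|\le2\sqrt{2\eta/\eps}
\qquad(Z\in\M,\ \|Z\|\le1).$$
Remark $(*)$, applied to $q_w\phi(1\otimes\cdot)q_w$ and
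$\psi_w|_{q_w\M q_w}$, gives $rcp(\Omega;\delta)\le\Tr q_w$. Since
$q_w\le e^{\eps n}e^{-H_w}$, summing over $W$ and using \eqref{GT} yields
$\#W\cdot rcp(\Omega;\delta)\le e^{\eps n}\rank\M$. \qed

\medskip

We also need the familiar approximate form of the multiplicative domain
argument. For a ucp map $\Lambda:\AAA\to B(\HH)$ put
$|Z|_\Lambda=\|\Lambda(Z)-Z\|$.

\begin{lem}\label{mult}
If $u\in\AAA$ is unitary and $\|Z\|\le1$, then $|Zu|_\Lambda$ and
$|uZ|_\Lambda$ are at most $|Z|_\Lambda+\sqrt{2|u|_\Lambda}$.

Hence, given $v_1,\dots,v_r\in\AAA$ and $\eta>0$, there are $\eta'>0$ and
a finite set $\omega'\subset C^*(1,v_1,\dots,v_r)$, independent of
$\Lambda$ and $Z$, such that $|\sum_iv_iZv_i^*|_\Lambda<\eta$ whenever
$\|Z\|\le 1$ and $|\cdot|_\Lambda<\eta'$ on $\omega'\cup\{Z\}$.
\end{lem}

{\sl Proof.}
Write $\Lambda=V^*\pi(\cdot)V$ by Stinespring's theorem. Then
$$\|\pi(u)V-Vu\|^2=\|2-\Lambda(u)^*u-u^*\Lambda(u)\|\le2|u|_\Lambda ,$$
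so $\|\Lambda(Zu)-\Lambda(Z)u\|\le\sqrt{2|u|_\Lambda}$. Take adjoints to
treat $uZ$. For the last assertion, write each $v_i$ as a linear
combination of unitaries and let $\omega'$ consist of these. \qed

\medskip

We now turn to $\Phi$. Let $L(m)$ be the set of words
$\mu=(\mu_0,\dots,\mu_{m-1})$ with
$S_\mu=S_{\mu_0}\cdots S_{\mu_{m-1}}\ne0$. The permutation $\tau$ acts on
words letter by letter. Fix an integer $\bar c\ge1$ which bounds all the
$c_k$, and put
$$s_k(\mu)=\sum_{t<|\mu|}c_k(\tau^{-t}\mu_t),\qquad s=(s_1,\dots,s_d).$$
Induction on $j$ gives
\begin{equation}\label{iter}
\Phi^j(X\otimes b)=\sum_{\xi\in L(j)}S_\xi\tau^j(X)S_\xi^*\otimes
\beta^{s(\xi)}(b).
\end{equation}
The substitution $\mu_t\mapsto\tau^{-t}\mu_t$ maps $L(m)$ bijectively onto
the set of admissible words of length $m$ for the matrix
$\big(A(i,\tau j)\big)$. By the spectral radius formula, for real $t_k$
and $l\in\NN^d$,
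\begin{equation}\label{press}
\lim_m m^{-1}\log\sum_{\mu\in L(m)}\exp\sum_kt_ks_k(\tau^{l_k}\mu)
=\PP\Big(\sum_kt_k\,c_k\circ\tau^{l_k}\Big).
\end{equation}
Note also that $|\PP(f)-\PP(g)|\le\|f-g\|_\infty$.

The upper bound starts from the matrix embedding used in \cite{BG}.
Approximating the fibre in the same way for all words would cost too much
rank. We therefore cut the set of words along slowly varying functions,
and use a separate approximation on each piece. The averaging over the
cuts resembles the F\o lner averaging used for crossed products in
\cite{Br}.

\begin{prop}\label{upper}
For arbitrary ucp maps $\beta_k$ with $h_k=ht(\beta_k)<\infty$, the two
entropies in Theorem A$\,(i)$ are at most the values stated there.
\end{prop}

{\sl Proof.}
Fix $n_0\ge1$ and finite sets of contractions $\omega_k\subset\BB_k$
containing $1$. Let $\omega$ consist of the elements
$a=S_\kappa S_\lambda^*\otimes b$, where $b=b_1\otimes\dots\otimes b_d$
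with $b_k\in\omega_k$, and $\kappa,\lambda$ are admissible words with the
same last letter and $1\le|\lambda|\le|\kappa|\le n_0$. It suffices to
consider sets of this form. Fix also $\eps,\delta>0$ and an integer
$q\ge1$. Let $n\ge q$ and $m=n+n_0$.

Represent $\OO_A\otimes\BB$ on $\HH$ by a tensor product of faithful
representations, and write $S_\mu$ for $S_\mu\otimes1$. The $*$-homomorphism
$$\rho_m(Z)=\sum_{\mu,\nu\in L(m)}e_{\mu\nu}\otimes S_\mu^*ZS_\nu$$
has the ucp left inverse $\Psi_m:M_{\#L(m)}(\CC)\otimes B(\HH)\to B(\HH)$
given by $\Psi_m(e_{\mu\nu}\otimes Z)=S_\mu ZS_\nu^*$. For $a\in\omega$
and $j<n$, we insert $1=\sum_\zeta S_\zeta S_\zeta^*$, with
$|\zeta|=m-j-|\kappa|$, between $S_{\tau^j\kappa}$ and
$S_{\tau^j\lambda}^*$ in \eqref{iter}. This gives
\begin{equation}\label{matrix}
\rho_m\Phi^j(a)=\sum_{i\in\Sigma}\ \sum_{|\gamma|=|\kappa|-|\lambda|}\
\sum_{(\mu,\nu)\in J(i,\gamma)}e_{\mu\nu}\otimes Q_iS_\gamma\otimes
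\beta^{s(\xi)}(b).
\end{equation}
Here $J(i,\gamma)$ is the set of pairs in $L(m)\times L(m)$ of the form
$$\mu=\xi\,(\tau^j\kappa)\,\zeta,\qquad
\nu=\xi\,(\tau^j\lambda)\,\zeta\,\gamma,\qquad|\xi|=j,$$
such that $\mu$ ends in $i$. There are at most $C_0=(\#\Sigma)^{n_0}$
pairs $(i,\gamma)$, and each $J(i,\gamma)$ is the graph of a partial
bijection.

Put $\bar s_k(\chi)=\max_ls_k(\tau^l\chi)$ for $\chi\in L(q)$, and define
$$V_k(\mu)=\frac1q\sum_{t=0}^{m-q}\bar s_k(\mu_t,\dots,\mu_{t+q-1}),
\qquad\mu\in L(m).$$
With $D=(n_0+2q)\bar c$, every pair occurring in \eqref{matrix} satisfies
\begin{equation}\label{lip}
|V_k(\mu)-V_k(\nu)|\le D,\qquad s_k(\xi)\le s_k(\mu)\le V_k(\mu)+D .
\end{equation}
For the first inequality, the subwords of length $q$ which lie inside
$\xi$ or $\zeta$ are common to $\mu$ and $\nu$. Each of $\mu,\nu$ has at
most $n_0+q$ others, and each of these contributes between $0$ and
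$\bar c$. For the last inequality, note that
$\sum_{r=t}^{t+q-1}c_k(\tau^{-r}\mu_r)\le
\bar s_k(\mu_t,\dots,\mu_{t+q-1})$, and that all but at most $2q$
positions lie in exactly $q$ of these windows.

Fix an integer $R>D$. For $z\in\ZZ^d$ let
$$L_z=\{\mu\in L(m)\,;\,z_k\le V_k(\mu)<z_k+R\ \text{ for all }k\},
\qquad E_z=\sum_{\mu\in L_z}e_{\mu\mu}\otimes1 .$$
We keep only those $z$ with $L_z\ne\emptyset$, so that $z_k>-R$. Each word
lies in exactly $R^d$ of the sets $L_z$. By \eqref{lip}, the two words of
a pair in \eqref{matrix} lie together in at least $(R-D)^d$ of them.

There is a constant $C_1$ with
$rcp(\omega_k^{(p)};\delta)\le C_1e^{(h_k+\eps)p}$ for all $k$ and
$p\ge1$, the orbits being taken under $\beta_k$. We tensor the
corresponding approximations for $p=z_k+R+D$ with one fixed
$\delta$-approximation of the elements $Q_iS_\gamma$, $|\gamma|<n_0$. This
gives ucp maps $\phi_z:\OO_A\otimes\BB\to\M_z$ and $\psi_z:\M_z\to B(\HH)$
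with
$$\rank\M_z\le C_2\exp\sum_k(h_k+\eps)z_k ,$$
where $C_2$ is independent of $n$ and $z$. By \eqref{lip}, $\psi_z\phi_z$
has error at most $(d+1)\delta$ on each coefficient
$Q_iS_\gamma\otimes\beta^{s(\xi)}(b)$ in \eqref{matrix} with $\mu\in L_z$.
Define cp contractions through $\M=\bigoplus_zM_{\#L_z}(\CC)\otimes\M_z$ by
$$\phi(Z)=\bigoplus_z(id\otimes\phi_z)\big(E_z\rho_m(Z)E_z\big),\qquad
\psi\big((Z_z)_z\big)=R^{-d}\,\Psi_m\Big(\sum_z(id\otimes\psi_z)(Z_z)\Big).$$
Before $\Psi_m$ is applied, these maps change each coefficient in
\eqref{matrix} by at most $(d+1)\delta+dD/R$. The norm of a matrix
supported on the graph of a partial bijection is the largest norm of an
entry. Therefore
$$\|\psi\phi(\Phi^j(a))-\Phi^j(a)\|\le C_0\big((d+1)\delta+dD/R\big),
\qquad a\in\omega,\ j<n .$$
The choice of $\delta$ and $R$ makes this arbitrarily small, uniformly in
$n$. As $1$ is a sum of $\#\Sigma$ elements of $\omega$, remark $(*)$
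applies. It remains to estimate
\begin{equation}\label{rank}
\rank\M\le C_2R^d\sum_{\mu\in L(m)}\exp\sum_k(h_k+\eps)V_k(\mu).
\end{equation}

Split the sum defining $V_k$ according to the residue of $t$ modulo $q$.
The windows in one residue class are disjoint and miss fewer than $2q$
positions. By convexity of $\exp$, the sum in \eqref{rank} is at most
$(\#\Sigma)^{2q}G_q^{m/q}$, where
$$G_q=\sum_{\chi\in L(q)}\exp\sum_k(h_k+\eps)\bar s_k(\chi)
\le\sum_l\sum_{\chi\in L(q)}\exp\sum_k(h_k+\eps)s_k(\tau^{l_k}\chi)$$
and each $l_k$ runs over the residues modulo the order of $\tau$. Hence
$ht(\Phi)\le q^{-1}\log G_q$. Letting $q\to\infty$, using \eqref{press},
and then letting $\eps\to0$, we obtain the first bound.

For $\F_A\otimes\BB$ we need only the elements of $\omega$ with
$|\kappa|=|\lambda|$. Then $\mu$ and $\nu$ differ in at most $n_0$ places,
so \eqref{lip} holds with $V_k=s_k$. The same construction gives
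\eqref{rank} for this $V_k$, and \eqref{press} with $l=0$ yields the
second bound. \qed

\medskip

{\sl Proof of Theorem A.}
Fix $l\in\NN^d$ and $\eps>0$. Choose subalgebras $C(Y_k)\subset\BB_k$ on
which $\beta_k$ is composition with a map $T_k$ such that
$\htop(T_k)>h_k-\eps$. On $Y=X_A\times Y_1\times\dots\times Y_d$ consider
$$T(x,y_1,\dots,y_d)=\big(\tau^{-1}\sigma x,\
T_1^{c_1(x_{l_1})}y_1,\dots,T_d^{c_d(x_{l_d})}y_d\big).$$
The $Y_k$-coordinate of $T^n(x,y)$ is $T_k^{p_k}y_k$, where
$p_k=s_k(x_{l_k},\dots,x_{l_k+n-1})$. This number differs from
$s_k(\tau^{l_k}\mu)$, $\mu=(x_0,\dots,x_{n-1})$, by at most $l_k\bar c$.

In the definition of $\htop$ by separated sets one may use $\liminf$ in
place of $\limsup$ (\cite[Chapter 7]{Wa}). So there are $\eps_0,C>0$ such
that, for every $p\geq 0$, the space $Y_k$ has a $(p,\eps_0)$-separated
set of at least $C^{-1}e^{(h_k-\eps)p}$ points. Extend each $\mu\in L(n)$
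to one point $x\in X_A$, and take over $x$ the product of these sets for
$p=p_k$. The maps $T_k^r$, $r\le\bar c$, are uniformly continuous, so the
resulting subset of $Y$ is $(n,\eps_1)$-separated for $T$, with $\eps_1>0$
independent of $n$. By \eqref{press},
\begin{equation}\label{top}
\htop(T)\ge\PP\Big(\sum_k(h_k-\eps)\,c_k\circ\tau^{l_k}\Big).
\end{equation}

If $l=0$, then $\Phi$ acts on $C(Y)\subset\F_A\otimes\BB$ as composition
with $T$. Lemma \ref{class}$\,(ii)$ with $\C=\CC$, inequality \eqref{top}
and Proposition \ref{upper} give the second formula in $(i)$.

For general $l$ the map $T$ need not be a subsystem of $\Phi$, but its
orbits can be recovered from those of $\Phi$. Indeed, \eqref{iter} shows
that for $f\in C(X_A)$ and $g\in C(Y_k)$, regarded as elements of
$C(Y)\subset\OO_A\otimes\BB$,
\begin{equation}\label{rec}
f\circ T^j=\Phi^j(f),\qquad
g\circ T^j=\sum_{\mu\in L(l_k)}S_\mu\Phi^j(g)S_\mu^* .
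\end{equation}
The last sum has a number of terms independent of $j$.

Let $\alpha$ be a ucp map of $\C$. Fix $h<\htop(T)$, $\delta\in(0,1)$ and
a finite set of contractions $\omega_0\subset\C$, and take $\omega$ and
$\eta$ from Lemma \ref{class}$\,(ii)$. Approximate each $F\in\omega$
within $\eta/4$ by a linear combination of products $fg_1\cdots g_d$ of
unitaries $f\in C(X_A)$, $g_k\in C(Y_k)$. Apply Lemma \ref{mult} first to
\eqref{rec}, and then to the products of the unitaries $f\circ T^j$ and
$g_k\circ T^j$. We obtain a finite set $\omega'\subset\OO_A\otimes\BB$ and
$0<\eta'\le\eta$, independent of $j$, with the following property: if a
ucp map $\Lambda$ on $\OO_A\otimes\BB\otimes\C$ has error less than
$\eta'$ on $(\omega'\cup\Phi^j(\omega'))\otimes1$, then
$|F\circ T^j\otimes1|_\Lambda<\eta$ for all $F\in\omega$. Hence for large
$n$
$$rcp\Big(\big((\omega'\otimes1)\cup(1\otimes\omega_0)\big)^{(n)};\eta'\Big)
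\ge e^{nh}\,rcp\big(\omega_0^{(n)};\delta\big),$$
the orbits being taken under $\Phi\otimes\alpha$ and $\alpha$. Thus
$$ht(\Phi\otimes\alpha)\ge\htop(T)+ht(\alpha).$$
For $\C=\CC$ this, with \eqref{top} and Proposition \ref{upper}, proves
the first formula in $(i)$. For general $\C$ it then gives
$ht(\Phi\otimes\alpha)\ge ht(\Phi)+ht(\alpha)$. The opposite inequality
follows by tensoring approximations, so $(ii)$ holds.

It remains to prove $(iii)$. The case $d=0$, $\tau=id$ gives
$ht(\phi_{A_k})=\log r(A_k)$, which is the entropy of the shift on
$X_{A_k}$. So the hypothesis holds. The elements
$S_i\otimes S_{i_1}\otimes\dots\otimes S_{i_d}$ satisfy the Cuntz-Krieger
relations for $\tilde A$, and by gauge-invariant uniqueness (\cite{HR})
they generate a copy of $\OO_{\tilde A}$. The identity
$S_\kappa S_\lambda^*=\sum_iS_{\kappa i}S_{\lambda i}^*$ shows that this
copy is the closed span of the tensor products of monomials having the
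same degree $|\kappa|-|\lambda|$ in all factors. Hence it is
$\Phi$-invariant, and
$\F_{\tilde A}=\F_A\otimes\F_{A_1}\otimes\dots\otimes\F_{A_d}$.

The upper bounds follow from $(i)$ by monotonicity. For the lower bounds
take $Y_k=X_{A_k}$ and $T_k=\sigma$. Then
$C(Y)=\D_{\tilde A}\subset\F_{\tilde A}$, and the case $l=0$ settles the
core. For general $l$, let $\iota:C(Y)\to C(Y)$ be composition with the
surjection $id\times\sigma^{l_1}\times\dots\times\sigma^{l_d}$. In place
of \eqref{rec} we have
$$\iota(f\circ T^j)=\Phi^j(f),\qquad
\iota(g\circ T^j)=\phi_{\tilde A}^{\,l_k}\big(\Phi^j(g)\big).$$
The map $\phi_{\tilde A}$ is implemented by elements of $\OO_{\tilde A}$,
and the injective $*$-homomorphism $\iota$ preserves $rcp$. So the
preceding argument works inside $\OO_{\tilde A}$ and gives
$ht(\Phi|_{\OO_{\tilde A}})\ge\htop(T)$. \qed

\bigskip

\section{Proof of Theorem B}

We average test families over $G$. The loss this causes is negligible when
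the families come from long blocks.

Denote the action by $\gamma$ and the normalized Haar measure by
$|\cdot|$. Suppose that $\Psi$ acts on $C(Y)\subset\AAA$ as composition
with $T$. Fix $h<\htop(T)$ and $\eta>0$, and take $(a_i)_{i\in I}$ from
Lemma \ref{class}$\,(i)$. Choose an open neighbourhood $U$ of the identity
such that $\|\gamma_g(a_i)-a_i\|\le\eta$ for $g\in U$ and $i\in I$. Then
choose $m\geq 1$ with $\log|U|\ge-m\eta$.

For $v\in I^m$ let $a_v=\sum_{j<m}\Psi^j(a_{v_j})\in C(Y)$. We have
$\sum_ve^{a_v}\le1$. Since $\Psi$ is contractive and commutes with
$\gamma$, we also have $\|\gamma_g(a_v)-a_v\|\le m\eta$ for $g\in U$. The
elements
$$b_v=\log\int_G\gamma_g(e^{a_v})\,dg,\qquad v\in I^m,$$
form a test family in $\AAA^G$. Let $\Lambda$ be the ucp map
$|U|^{-1}\int_U\gamma_g\,dg$. Operator monotonicity of the logarithm and
Jensen's inequality give
$$b_v\ge\log|U|+\log\Lambda(e^{a_v})\ge\log|U|+\Lambda(a_v)
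\ge a_v-2m\eta .$$
If $w\in I^{mn}$ is the concatenation of $v_0,\dots,v_{n-1}\in I^m$, it
follows that
$$\sum_{j<n}\Psi^{jm}(b_{v_j})\ge a_w-2mn\eta .$$
For large $n$, at least $e^{mnh}$ such words have $\max a_w\ge-mn\eta$.
Applying \eqref{low} to the test families $\big(\Psi^{jm}(b_v)\big)_v$,
$j<n$, we obtain
$$rcp\big(\{b_v\,;\,v\in I^m\}^{(mn)};\eta\big)
\ge e^{-n\eta}\,e^{mn(h-3\eta)} .$$
Hence $ht(\Psi|_{\AAA^G})\ge h-4\eta$, and the theorem follows. \qed

\bigskip

\section{Proof of Theorem C}

Part $(ii)$ is an application of Theorem A, and we treat it first.

\medskip

{\sl Proof of $(ii)$.}
The pairs lie in the triangle by monotonicity and
\cite[Theorem 2.2]{SZ2}. Let $d\ge2$, $\Sigma=\ZZ/d$ and $\tau i=i+1$, and
let all entries of $A$ be $1$. Then $\PP(f)=\log\sum_ie^{f(i)}$. We use
$d+2$ fibres. For $1\le k\le d$ we take $\phi_2$, with $c_k$ the indicator
function of the letter $k$. The last two are $\phi_{N'}$ with
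$c_{d+1}=1$, and $\phi_{N''}$ with $c_{d+2}=0$.

Then $\Phi$ is a unital $*$-endomorphism, and it restricts to an
endomorphism $\rho$ of $\OO_N$, $N=d\,2^dN'N''$. In each fibre a generator
$S_i$ is sent either to $\sum_jS_jS_iS_j^*$ or to
$S_i=\sum_jS_iS_jS_j^*$. So, in terms of the generators of $\OO_N$, we
have $\rho(S_i)=\sum_jS_{\pi(i,j)}S_j^*$ with words $\pi(i,j)$ of length
two. The unitary $\sum_i\rho(S_i)S_i^*$ is therefore a permutation matrix
in $\F_N^2$.

For $k\le d$, the function $c_k\circ\tau^{l_k}$ can be the indicator of
any letter. The maximum of $\sum_i2^{n_i}$ over $n\in\NN^d$ with
$\sum_in_i=d$ is $2^d+d-1$. Theorem A$\,(iii)$ now gives
$$ht(\rho|_{\F_N})=\log(2dN'),\qquad ht(\rho)=\log\big((2^d+d-1)N'\big).$$
Fix $x,y>0$, take $N'=\lceil2^{dx}\rceil$ and $N''=\lceil2^{dy}\rceil$,
and let $d\to\infty$. The normalized pair tends to $(x,1+x)/(1+x+y)$, and
these limits fill the interior of the triangle. \qed

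\medskip

For a prescribed $N$ the alphabet need not factor, so we encode the fibres
by markers, as in the theory of automorphisms of shifts (see \cite{BLR}).
Let $\Sigma=\{0,\dots,N-1\}$ and $\theta=\phi_N$. Fix integers $d\ge2$ and
$K\ge1$, and put $b=2d+3$, $m=2b$. A {\em block} is a word of length $b$
of the form
$$1\,1\,0\,y_1\,0\,y_2\,0\cdots y_d\,0,\qquad y_k\in\{0,1\},$$
and $y_k$ is its $k$-th {\em bit}. A block ends in $0$ and contains $11$
only at its start, so two occurrences of blocks never overlap.
Consequently, changing a bit of a block does not alter the set of
positions at which blocks start. Positions are numbered from $0$, and
$e_t$ is the diagonal projection onto the sequences in which a block
starts at $t$.

Let $u_k\in\F_N^{2b}$ be the permutation which exchanges the two $k$-th
bits in any word made of two blocks, and fixes all other words. Put
$u_{k,t}=\theta^t(u_k)$. These involutions commute with every $e_{t'}$.
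Moreover $u_{k,t}$ commutes with $u_{k',t'}$ unless $k=k'$ and $|t-t'|=b$.
The endomorphism $\Gamma_k(S_i)=u_kS_i$ satisfies
\begin{equation}\label{Gamma}
\Gamma_k(X)=\mathrm{Ad}(u_{k,0}u_{k,1}\cdots u_{k,\ell-1})(X),\qquad
X\in\F_N^\ell ,
\end{equation}
and in particular it fixes each $e_t$. The projections $\Pi_k=e_k$,
$2\le k\le d$, and $\Pi_1=1-\sum_{k=2}^de_k$ form a partition of unity in
$\F_N^m$. They commute with the range of $\theta^m$, so
$$\rho(X)=\sum_{k=1}^d\Pi_k\,\theta^m\Gamma_k^K(X)$$
defines a unital endomorphism of $\OO_N$. The unitary
$\sum_i\rho(S_i)S_i^*$ is a finite sum of monomials $S_\mu S_\nu^*$ with
$|\mu|=|\nu|$. Thus it is a unitary matrix with entries in $\NN$, and
$\rho$ is permutative.

For $\ell\ge1$ and $p\in\NN^d$ put $|p|=\sum_kp_k$. Let $\E(\ell,p)$ be
the $C^*$-algebra generated by $\F_N^\ell$ and the $u_{k,t}$ with
$t<\ell+bp_k$. Write $\mathbf 1_k$ for the $k$-th unit vector of $\NN^d$.
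From \eqref{Gamma} and the commutation relations we get
\begin{equation}\label{grow}
\theta^m\big(\E(\ell,p)\big)\subset\E(\ell+m,p),\qquad
\Gamma_k\big(\E(\ell,p)\big)\subset\E(\ell,p+\mathbf 1_k).
\end{equation}

\begin{lem}\label{size}
One has $\rank\E(\ell,p)\le N^{\ell+b}(b+1)^{|p|+1}\,2^{|p|+d}$.
\end{lem}

{\sl Proof.}
For large $M$ the algebra acts faithfully on $\ell^2(\Sigma^M)$. Its
generators, namely the matrix units of $\F_N^\ell$ and the $u_{k,t}$
above, act by partial bijections of $\Sigma^M$. So this representation is
the direct sum of those given by the orbits. Define the {\em record} of a
word to consist of
\begin{itemize}
\item its first $\ell+b$ letters;
\item the positions in $[\ell,\ell+b(|p|+1))$ at which a block starts;
\item for each $k$, the $k$-th bits of the blocks starting in
$[\ell,\ell+b(p_k+1))$.
\end{itemize}
At most one block starts in an interval of length $b$, so the number of
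records is at most the stated bound.

The record of a word determines whether a given generator is defined on
it, and it determines the record of the image. Along an orbit, the
positions $\ge\ell$ at which blocks start stay fixed, and the only letters
in positions $\ge\ell+b$ which can change are recorded bits. Hence the
record is injective on each orbit. It follows that two orbits either have
disjoint sets of records or carry equivalent representations. Keeping one
orbit from each equivalence class, we get a faithful representation whose
dimension is at most the number of records. This dimension bounds the
rank. \qed

\begin{prop}\label{marker}
One has $ht(\rho|_{\F_N})\le m\log N+K\log(2b+2)$ and
$ht(\rho)\ge dK\log2$.
\end{prop}

{\sl Proof.}
Let $a$ be a matrix unit of $\F_N^{n_0}$, and let $j<n$ and
$\ell=mn+n_0$. Then $\rho^j(a)$ is a partial permutation matrix, and
$$\rho^j(a)=\sum_{\mathbf k\in\{1,\dots,d\}^j}\Pi_{\mathbf k}a_{\mathbf k},
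\qquad\Pi_{\mathbf k}=\prod_{i<j}\theta^{mi}(\Pi_{k_i}),\qquad
a_{\mathbf k}=\theta^m\Gamma_{k_0}^K\cdots\theta^m\Gamma_{k_{j-1}}^K(a).$$
By \eqref{grow}, $a_{\mathbf k}\in\E(\ell,Kp)$, where $p_k$ is the number
of occurrences of $k$ in $\mathbf k$. By \eqref{Gamma}, $a_{\mathbf k}$ is
the conjugate of $\theta^{mj}(a)$ by a product of unitaries $u_{k,t}$. So
$\rho^j(a)$ commutes with $\theta^{mi}(\Pi_k)$ unless $j\le i<j+n_0$.

The diagonal elements $V_k=\sum_{i<n}\theta^{mi}(\Pi_k)$ add up to $n$.
By what we have just seen, a nonzero entry of $\rho^j(a)$ joins two words
at which each $V_k$ differs by at most $n_0$. Fix an integer $R>n_0$. For
$z\in\ZZ^d$ let $E_z\in\F_N^\ell$ be the projection on which
$z_k\le V_k<z_k+R$ for all $k$. At most $(n+R)^d$ of these are nonzero,
and we keep only those. They have $z_k>-R$ and $\sum_kz_k\le n$. Since
$E_z\Pi_{\mathbf k}=0$ unless $p_k<z_k+R$ for all $k$, we have
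$$E_z\rho^j(a)E_z\in\M_z:=
E_z\,\E\big(\ell,(K(z_k+R))_{k}\big)\,E_z .$$
Let $\phi:\F_N\to\bigoplus_z\M_z$ be given by compressing by each $E_z$
and applying a conditional expectation onto $\M_z$. Let
$\psi((Z_z)_z)=R^{-d}\sum_zZ_z$. Both maps are ucp. The composite
$\psi\phi$ multiplies each nonzero entry of $\rho^j(a)$ by a number in
$[1-dn_0/R,1]$, so its error is at most $dn_0/R$. By Lemma \ref{size},
$$\sum_z\rank\M_z\le C_3\,(n+R)^d\,N^{mn}(2b+2)^{Kn},$$
with $C_3$ independent of $n$. As $R$ and $n_0$ are arbitrary, the first
inequality follows.

On the diagonal, $\rho$ is composition with the following map $T$. To a
sequence in the support of $\Pi_k$ apply $\sigma^m$, and then apply $K$
times the sweep $u_{k,0},u_{k,1},u_{k,2},\dots$, in this order. On an
infinite run of consecutive blocks, a sweep moves all the $k$-th bits one
block to the left.

Let $y$ be an infinite concatenation of blocks, numbered from $0$. In
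$\sigma^{b-k}y$ the blocks start exactly at $k,k+b,k+2b,\dots$, and this
stays true along the $T$-orbit. So the whole orbit lies in the support of
$\Pi_k$. For $0\le r<K$ let $g_{k,r}$ be the diagonal projection onto the
sequences with the letter $1$ in position $(k+rb)+2k+1$. This is the
position of the $k$-th bit of a block starting at $k+rb$. The value at $y$
of the diagonal projection
$$\theta^{b-k}\rho^j(g_{k,r})$$
is then the $k$-th bit of block number $1+r+(K+2)j$ of $y$. For
$1\le k\le d$, $r<K$ and $j<n$ these are $dKn$ different bits, so they can
be prescribed freely.

Given $\eta>0$, choose $\lambda>0$ with $1+e^{-\lambda}\le e^\eta$. To
each of these $dKn$ projections $g$ associate the test family
$\big(-\lambda g-\eta,\,-\lambda(1-g)-\eta\big)$. Every word $w$ has
$\max a_w=-dKn\eta$. By \eqref{low}, the union $\Omega_n$ of these
families satisfies $rcp(\Omega_n;\eta)\ge(2e^{-2\eta})^{dKn}$.
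Lemma \ref{mult}, applied to the maps $\theta^{b-k}$, gives $\eta'>0$ and
a finite set $\omega'\subset\OO_N$ containing the $g_{k,r}$ such that
$rcp(\omega'^{(n)};\eta')\ge rcp(\Omega_n;\eta)$ for all $n$. Thus
$ht(\rho)\ge dK(\log2-2\eta)$, and we let $\eta\to0$. \qed

\medskip

{\sl Proof of $(i)$.}
We have $2b+2=4d+8$. Choose $d$ with $d\log2>C\log(4d+8)$, and then $K$ so
large that
$$dK\log2>C\big(m\log N+K\log(4d+8)\big).$$
Proposition \ref{marker} gives $ht(\rho)>C\,ht(\rho|_{\F_N})$. Theorem B,
applied to the gauge action, gives $ht(\rho|_{\F_N})\ge ht_c(\rho)$. \qed

\bigskip

\begin{thebibliography}{99}

\bibitem{AW} R. Ahlswede and A. Winter, {\em Strong converse for
identification via quantum channels}, IEEE Trans. Inform. Theory {\bf 48}
(2002), 569--579.

\bibitem{BG} F. P. Boca and P. Goldstein, {\em Topological entropy for the
canonical endomorphism of Cuntz-Krieger algebras}, Bull. London Math. Soc.
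{\bf 32} (2000), 345--352.

\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph, {\em The automorphism
group of a shift of finite type}, Trans. Amer. Math. Soc. {\bf 306}
(1988), 71--114.

\bibitem{Br} N. P. Brown, {\em Topological entropy in exact
$C^*$-algebras}, Math. Ann. {\bf 314} (1999), 347--367.

\bibitem{Cho} M. Choda, {\em Entropy of Cuntz's canonical endomorphism},
Pacific J. Math. {\bf 190} (1999), 235--245.

\bibitem{Ch} M. D. Choi, {\em A Schwarz inequality for positive linear
maps on $C^*$-algebras}, Illinois J. Math. {\bf 18} (1974), 565--574.

\bibitem{CK} J. Cuntz and W. Krieger, {\em A class of $C^*$-algebras and
topological Markov chains}, Invent. Math. {\bf 56} (1980), 251--268.

\bibitem{HR} A. an Huef and I. Raeburn, {\em The ideal structure of
Cuntz-Krieger algebras}, Ergodic Theory Dynam. Systems {\bf 17} (1997),
611--624.

\bibitem{JP} J. A. Jeong and G. H. Park, {\em Topological entropy and AF
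subalgebras of graph $C^*$-algebras}, arXiv:math/0406590.

\bibitem{KP} D. Kerr and C. Pinzari, {\em Noncommutative pressure and the
variational principle in Cuntz-Krieger-type $C^*$-algebras}, J. Funct.
Anal. {\bf 188} (2002), 156--215.

\bibitem{MN} B. Marcus and S. Newhouse, {\em Measures of maximal entropy
for a class of skew products}, in: Ergodic Theory, Lecture Notes in Math.
{\bf 729}, Springer, 1979, 105--125.

\bibitem{PWY} C. Pinzari, Y. Watatani and K. Yonetani, {\em KMS states,
entropy and the variational principle in full $C^*$-dynamical systems},
Comm. Math. Phys. {\bf 213} (2000), 331--379.

\bibitem{Sk1} A. Skalski, {\em On automorphisms of $C^*$-algebras whose
Voiculescu entropy is genuinely noncommutative}, arXiv:0911.3951.

\bibitem{Sk2} A. Skalski, {\em Noncommutative topological entropy of
endomorphisms of Cuntz algebras II}, arXiv:1002.2276.

\bibitem{SZ1} A. Skalski and J. Zacharias, {\em Entropy of shifts on
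higher-rank graph $C^*$-algebras}, arXiv:math/0605228.

\bibitem{SZ2} A. Skalski and J. Zacharias, {\em Noncommutative topological
entropy of endomorphisms of Cuntz algebras}, Lett. Math. Phys. {\bf 86}
(2008), 115--134; arXiv:0804.4373.

\bibitem{Vo} D. Voiculescu, {\em Dynamical approximation entropies and
topological entropy in operator algebras}, Comm. Math. Phys. {\bf 170}
(1995), 249--281.

\bibitem{Wa} P. Walters, {\em An Introduction to Ergodic Theory}, Graduate
Texts in Math. {\bf 79}, Springer, 1982.

\end{thebibliography}

\end{document}
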